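\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\beta^\star}
\newcommand{\hb}{\hat\beta}
\newcommand{\ob}{\bar\beta}
\newcommand{\Ys}{Y^\star}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

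\begin{document}
\title{Instance-Specific Rates for Multivariate Isotonic Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the risk of the isotonic least squares estimator on a two-dimensional grid at every monotone signal and every noise level, under i.i.d.\ sub-Gaussian noise. The rate is an explicit sum over the sites. We deduce that the oracle inequality of Chatterjee, Guntuboyina and Sen can be reversed at every signal, and we show that least squares is locally minimax around every signal, again up to logarithms. On a grid of arbitrary dimension, the same formula, computed from two-dimensional rectangles only, gives the risk at every signal under the least favourable sub-Gaussian noise. It also gives the statistical dimension of every tangent cone. From dimension three on, white noise need not be least favourable. The planar lower bound comes from an Imry--Ma type argument for the level sets of the estimator.
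\end{abstract}

\section{Introduction}

Let $\bL=[n_1]\times\cdots\times[n_d]$ be a grid with $N$ sites, ordered coordinatewise, and let
\[
T=\{\beta\in\bR^{\bL}:\ \beta_i\le\beta_j\text{ whenever }i\le j\}.
\]
We observe $y=\bs+\xi$, where $\bs\in T$ is the signal and $\xi$ is a centered noise of level $\sigma>0$. The isotonic least squares estimator (LSE) is the Euclidean projection $\hb=\Proj_T[y]$. We look for an explicit function of $(\bs,\sigma)$ that bounds the risk $\bE\|\hb-\bs\|_2^2$ from both sides at every signal, that is, for an \emph{instance-specific rate}. Throughout, $L=\log(eN)$.

In dimension one the problem was recently solved by Shang. The upper bound is in the line of Zhang \cite{Zhang}.

\begin{Theorem}[\cite{Shang}]\label{theo:shang}
Let $d=1$ and $\xi\sim\cN(0,\sigma^2I_N)$. Let $k_i^+$ (resp.\ $k_i^-$) be the largest $k$ such that $\bs$ varies by at most $\sigma/\sqrt k$ on the interval of $k$ sites starting (resp.\ ending) at $i$. Then $\bE\|\hb-\bs\|_2^2\asymp\sigma^2\sum_i(1/k_i^++1/k_i^-)$.
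\end{Theorem}

The multivariate case is left open in \cite{Shang}. For $d=2$ and Gaussian noise, Chatterjee, Guntuboyina and Sen \cite{CGS} proved that
\begin{equation}\label{eq:oracle}
\bE\|\hb-\bs\|_2^2\lesssim L^8\,\cO(\bs),\quad\text{where}\quad \cO(\bs)=\min_{\gamma\in T}\bigl\{\|\gamma-\bs\|_2^2+\sigma^2k(\gamma)\bigr\}
\end{equation}
and $k(\gamma)$ is the least size of a partition of $\bL$ into rectangles on which $\gamma$ is constant. Han, Wang, Chatterjee and Samworth \cite{HWCS} extended this to $d\ge3$ by cutting the grid into two-dimensional sheets. The lower bounds in these works concern the worst case over a class, or the constant signal. Deng and Zhang \cite{DZ} obtained upper bounds in terms of local box sizes, but for a different estimator, the block estimator.

In principle, the risk at a given signal is determined by Chatterjee's theorem \cite{Chatterjee}. It says that $\|\hb-\bs\|_2$ concentrates around the maximizer of $t\mapsto w(t)-t^2/2$, where $w(t)=\bE\sup\{\langle\xi,\beta-\bs\rangle:\beta\in T,\ \|\beta-\bs\|_2\le t\}$. The next example shows why this is hard to use here.

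\begin{Example}\label{ex:jump}
Let $\bL=[n]^2$, $n\ge2$, $\xi\sim\cN(0,\sigma^2I_N)$ and $\bs_i=a\one\{i_1+i_2>n\}$, with $\sigma/n\le a\le\sigma$. The sites with $i_1+i_2=n$ can be raised to $a$ independently of one another, so $w(a\sqrt n)\gtrsim n\sigma a$. By the estimates of \cite{CGS}, $w(\sqrt{n\sigma a})$ is still of order $n\sigma a$, up to logarithms. Knowing the order of $w$ therefore does not tell us where the risk lies between $na^2$ and $n\sigma a$.
\end{Example}

Our contribution is the following.
\begin{framed}
\noindent One explicit formula gives the risk of multivariate isotonic least squares at every signal and every noise level, up to logarithmic factors. It does so under i.i.d.\ noise in the plane, and under the least favourable sub-Gaussian noise in every dimension.
\end{framed}

\subsection{Structure of this work}
Section~\ref{sec:main} states the results and illustrates them. Section~\ref{sec:plane} proves the planar theorem, whose lower bound is the central argument of the paper. Appendix~\ref{sec:general} treats arbitrary dimension, Appendix~\ref{sec:remaining} proves the other results, and Appendix~\ref{sec:aux} contains two estimates on the noise.

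\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_d$ for the unit vectors of $\mathbb Z^d$. For $i\le j$, $[i,j]=\{l\in\bL:i\le l\le j\}$ is a \emph{box}. It is a \emph{sheet} if $i$ and $j$ differ in at most two coordinates; for $d=2$, sheets are just rectangles. A subset $D$ of an ordered set is a \emph{lower set} if $i\le j\in D$ implies $i\in D$, and an \emph{upper set} is the complement of a lower set. A \emph{staircase} is a lower or an upper set of a sheet. For $z\in\bR^\bL$ and $E\subset\bL$, put $z(E)=\sum_{j\in E}z_j$ and $\|z\|_E^2=\sum_{j\in E}z_j^2$.

The noise is \emph{$\sigma$-sub-Gaussian} if $\bE e^{\langle u,\xi\rangle}\le e^{\sigma^2\|u\|_2^2/2}$ for all $u$; this does not require independence. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, or constants depending on the displayed subscripts. The symbol $\approx$ also hides constants depending on $d$ and absolute powers of $L$.

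\section{Main Results}\label{sec:main}

From now on $d\ge2$. Call a sheet $[i,j]$ \emph{admissible} if $\bs_j-\bs_i\le\sigma/\sqrt{|[i,j]|}$. Let $k_i^+$ (resp.\ $k_i^-$) be the largest cardinality of an admissible sheet with least (resp.\ greatest) element $i$, and define
\begin{equation}\label{eq:rate}
r_\star^2=\sigma^2\sum_{i\in\bL}\Bigl(\frac1{k_i^+}+\frac1{k_i^-}\Bigr).
\end{equation}
The theorems and corollaries of this section hold for all $n_1,\dots,n_d$, all $\sigma>0$ and all $\bs\in T$.

\paragraph{The plane.} The following theorem is proved in Section~\ref{sec:plane}. It covers Gaussian white noise, with $\nu=1$.

\begin{Theorem}\label{theo:plane}
Let $d=2$. Let $\xi$ be $\sigma$-sub-Gaussian, with i.i.d.\ coordinates of variance at least $\nu^2\sigma^2$, where $\nu>0$. Then
\[
L^{-20}r_\star^2\lesssim_\nu\bE\|\hb-\bs\|_2^2\lesssim L^4r_\star^2 .
\]
\end{Theorem}

As a consequence, \eqref{eq:oracle} has a converse. Up to logarithms, approximation by few rectangles is the only form of adaptation that the planar LSE has. The degrees of freedom $\sigma^{-2}\bE\langle\xi,\hb\rangle$ are determined at the same time.

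\begin{Corollary}\label{cor:oracle}
Under the assumptions of Theorem~\ref{theo:plane},
\[
L^{-22}\cO(\bs)\lesssim_\nu\bE\|\hb-\bs\|_2^2\le\bE\langle\xi,\hb\rangle\lesssim L^5\cO(\bs).
\]
\end{Corollary}

No other estimator does much better near $\bs$. Univariate results of this kind, for particular classes of signals, appear in \cite{CGS15}.

\begin{Theorem}\label{theo:minimax}
Let $d=2$, $\xi\sim\cN(0,\sigma^2I_N)$ and $T_\star=\{\beta\in T:\|\beta-\bs\|_2\le2r_\star\}$. With the infimum taken over all estimators,
\[
L^{-3}r_\star^2\lesssim\inf_{\tilde\beta}\sup_{\beta\in T_\star}\bE_\beta\|\tilde\beta-\beta\|_2^2\le\sup_{\beta\in T_\star}\bE_\beta\|\hb-\beta\|_2^2\lesssim L^4r_\star^2 .
\]
\end{Theorem}

\paragraph{Arbitrary dimension.} Formula \eqref{eq:rate} uses only two-dimensional boxes. It is nevertheless the instance-specific rate over the class of sub-Gaussian noises for every $d$.

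\begin{Theorem}\label{theo:general}
Let $d\ge2$.
\begin{enumerate}
\item For every $\sigma$-sub-Gaussian noise, $\bE\|\hb-\bs\|_2^2\lesssim_dL^9r_\star^2$.
\item There is a noise with independent centered Gaussian coordinates, each of variance $0$ or $\sigma^2$, for which $\bE\|\hb-\bs\|_2^2\gtrsim_dL^{-14}r_\star^2$. The variances depend on $(\bs,\sigma)$.
\end{enumerate}
\end{Theorem}

Let $\cT$ be the tangent cone of $T$ at $\bs$, and let $\delta(\cT)=\bE\|\Proj_\cT[g]\|_2^2$, with $g\sim\cN(0,I_N)$, be its statistical dimension \cite{ALMT}. Under white noise, $\delta(\cT)$ is the limit of $\sigma^{-2}\bE\|\hb-\bs\|_2^2$ as $\sigma\to0$.

\begin{Corollary}\label{cor:cone}
Let $\kappa_i^+$ (resp.\ $\kappa_i^-$) be the largest cardinality of a sheet with least (resp.\ greatest) element $i$ on which $\bs$ is constant. Then $\delta(\cT)\approx\sum_i(1/\kappa_i^++1/\kappa_i^-)$.
\end{Corollary}

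At a fixed noise level, the difference between Theorems~\ref{theo:plane} and~\ref{theo:general} cannot be removed.

\begin{Proposition}\label{prop:white}
Let $d\ge3$, $\bL=[n]^d$ with $n$ the $30$th power of an integer, $\bs_i=\sigma(i_1+\dots+i_d)/n$, and $\xi\sim\cN(0,\sigma^2I_N)$. Then $r_\star^2\gtrsim\sigma^2N/n$, whereas $\bE\|\hb-\bs\|_2^2\lesssim_d\sigma^2Nn^{-6/5}$.
\end{Proposition}

Thus, for $d\ge3$, switching off the noise at some sites can multiply the risk by a power of $N$. By Theorems~\ref{theo:plane} and~\ref{theo:general}, this never happens in the plane.

\subsection{Examples}

\noindent\textbf{Example~\ref{ex:jump} (revisited).} Let $0\le n-i_1-i_2<\sigma/a$. An admissible rectangle starting at $i$ either crosses the jump or has both sides at most $2\sigma/a$. Either way, its cardinality is at most $4\sigma^2/a^2$. There are $\gtrsim n\sigma/a$ such sites, so $r_\star^2\gtrsim n\sigma a$. Theorem~\ref{theo:plane} and the worst-case bound of \cite{CGS} give $\bE\|\hb-\bs\|_2^2\approx n\sigma a$. So one diagonal jump is as hard as any signal with range $a$, while a jump parallel to an axis has risk $\approx\sigma^2$.

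\begin{Example}\label{ex:linear}
Let $\bL=[n]^d$ and $\bs_i=\sum_sa_si_s$, with $0\le a_1\le\dots\le a_d$. Put
\[
\rho=\min_{p,q\in[n]}\bigl\{a_1(p-1)+a_2(q-1)+\sigma/\sqrt{pq}\bigr\}.
\]
Apply Lemma~\ref{lem:envelope} below, truncating the optimal rectangle at the boundary. This gives
$\rho^2\lesssim\sigma^2/k_i^+\lesssim\rho^2n^2/((n-i_1+1)(n-i_2+1))$, hence $N\rho^2\lesssim r_\star^2\lesssim L^2N\rho^2$. Only the two smallest slopes matter. If $m$ slopes equal $\sigma/n$ and the others vanish, then
\[
\frac{r_\star^2}{\sigma^2N}\approx N^{-2/d}\ \ (m\le d-2),\qquad N^{-4/(3d)}\ \ (m=d-1),\qquad N^{-1/d}\ \ (m=d).
\]
These are the three upper bounds of \cite{HWCS} for functions of $m$ variables. By Theorem~\ref{theo:general}, none of the exponents can be improved over the class of sub-Gaussian noises.
\end{Example}

\begin{Example}
Both halves of \eqref{eq:rate} are needed. Let $\bL=[n]^4$ and $\bs_i=\sigma\min\{i_1+i_2,i_3+i_4\}$. From every site, $\bs$ is constant up to the boundary in two forward directions, so $\sum_i1/k_i^+\lesssim n^2L^2$. But $k_i^-=1$ whenever $i_1+i_2=i_3+i_4$, so $\sum_i1/k_i^-\gtrsim n^3$.
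\end{Example}

\subsection{Comments}

A sublevel set of $\hb$ minimizes a random energy over lower sets, so its boundary is a monotone interface in a random field. A small risk would force this interface to stay close to the true one. To rule this out, we delete a strip of columns and slide the rest of the interface to the left. If the swept area is $\Delta$, this move gains energy of order $\sqrt\Delta$ with constant probability.

The difficulty is that the interface also fits the noise on all smaller scales, and the energy it gains there can be much larger than $\sqrt\Delta$. We never estimate that energy. It has the same law before and after the slide, and its variance is small, so it cancels.

Weighing a bulk gain against a boundary cost is the argument of Imry and Ma \cite{IM}, made rigorous by Aizenman and Wehr \cite{AW}. Shifts of the environment have been used to delocalize other random interfaces \cite{BK,DEHP}. Here the argument has to work for an arbitrary signal. This is possible because deleting columns preserves monotonicity whatever the shape of the interface.

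For Theorem~\ref{theo:general} we borrow sheets and antichain perturbations from \cite{HWCS}. The new tool is a monotone envelope $\ob$ of the signal, which selects the sheets in the upper bound and the antichains in the lower bound. The numbers $k_i^\pm$ are the local sizes of \cite{Zhang,DZ,Shang}, restricted to sheets.

\section{Exemplar of our analysis: the plane}\label{sec:plane}

\subsection{Preliminaries}

This subsection applies to every $d\ge2$. In all proofs we rescale so that $\sigma=1$, and we write $v=\hb-\bs$ and $R=\bE\|v\|_2^2$. Since $T$ is a closed convex cone,
\begin{equation}\label{eq:proj}
\langle y-\hb,\hb\rangle=0\quad\text{and}\quad\langle y-\hb,u\rangle\le0\ \text{ for all }u\in T .
\end{equation}
We also use the classical formula \cite[Chapter 1]{RWD}
\begin{equation}\label{eq:minmax}
\hb_i=\min_{D\ni i}\max_{U\ni i}\frac{y(D\cap U)}{|D\cap U|}=\max_{U\ni i}\min_{D\ni i}\frac{y(D\cap U)}{|D\cap U|},
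\end{equation}
where $D$ ranges over lower sets and $U$ over upper sets. The \emph{reflection} that reverses all axes and changes the sign of all values preserves $T$ and our assumptions on the noise, and it exchanges $k^+$ and $k^-$.

Let $M(z)$ be the maximum of $|z(Q)|/\sqrt{|Q|}$ over all sheets $Q$. The next lemma is proved in Appendix~\ref{sec:aux}.

\begin{Lemma}\label{lem:stair}
Let $z\in\bR^\bL$. For every staircase $Y$, and every nondecreasing $u$ on a sheet $Q$,
\[
|z(Y)|\le2L^{3/2}M(z)\sqrt{|Y|}\quad\text{and}\quad\sum_{j\in Q}z_ju_j\le3L^2M(z)\|u\|_Q .
\]
If $\xi$ is $1$-sub-Gaussian, then $\bE M(\xi)^2\lesssim L$.
\end{Lemma}

Define the envelope of the signal and its distance to the signal by
\begin{equation}\label{eq:envelope}
\ob_i=\min\bigl\{\bs_j+|[i,j]|^{-1/2}:\ [i,j]\text{ is a sheet}\bigr\},\qquad\rho_i=\ob_i-\bs_i,\qquad S=\sum_i\rho_i^2 .
\end{equation}

\begin{Lemma}\label{lem:envelope}
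We have $\ob\in T$, $N^{-1/2}\le\rho_i\le1$, and $1/(2k_i^+)\le\rho_i^2\le4/k_i^+$.
\end{Lemma}
\begin{proof}
If $i\le i'$, a sheet $[i',j']$ can be translated to a sheet $[i,j]$ with $j\le j'$. Hence $\ob_i\le\ob_{i'}$. The bound $\rho_i\ge N^{-1/2}$ is clear, the singleton gives $\rho_i\le1$, and a largest admissible sheet gives $\rho_i^2\le4/k_i^+$. Finally, an optimal sheet in \eqref{eq:envelope} has at least $\rho_i^{-2}\ge1$ sites, and $\bs$ varies on it by at most $\rho_i$. Remove last rows or columns, each time keeping at least half of the sites, until the cardinality lies in $(\rho_i^{-2}/2,\rho_i^{-2}]$. The resulting sheet is admissible.
\end{proof}

By reflection, it suffices to prove each lower bound with $S$ in place of $r_\star^2$.

\subsection{The upper side of Theorem~\ref{theo:plane}}

For the rest of this section $d=2$ and $\Lambda=2L^{3/2}M(\xi)$, so that $\bE\Lambda^2\lesssim L^4$. Let $[i,j]$ be admissible with $k_i^+$ sites, and take $D=\{l:l\le j\}$ in \eqref{eq:minmax}. For every upper set $U\ni i$, the set $D\cap U$ is a staircase containing $[i,j]$. Lemma~\ref{lem:stair} gives $v_i\le(1+\Lambda)(k_i^+)^{-1/2}$. Together with the reflected inequality, this yields $\bE v_i^2\lesssim L^4(1/k_i^++1/k_i^-)$. Summing over $i$ proves the upper bound.

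\subsection{Level sets as minimizers}

Fix $a\in\bL$ and $t\ge\bs_a$. Let $W=\{j\in\bL:j\ge a\}$, and define
\[
\Ys=\{j\in W:\bs_j\le t\},\qquad\hat Y=\{j\in W:\hb_j\le t\},\qquad\cE(Y)=\sum_{j\in Y}(y_j-t).
\]
Both sets are lower sets of $W$. When $\hat Y\neq\emptyset$, let $\hat B$ be the smallest rectangle containing $\hat Y$.

\begin{Lemma}\label{lem:level}
If $Y$ is a lower set of $W$ and $Y\subset\hat B$, then $\cE(\hat Y)\le\cE(Y)$.
\end{Lemma}
\begin{proof}
Let $\hat D=\{j\in\bL:\hb_j\le t\}$. For any lower set $D$ of $\bL$ we have $-\one_D\in T$, so $(y-\hb)(D)\ge0$ by \eqref{eq:proj}. Equality holds for $\hat D$, because $\hb+\varepsilon\one_{\hat D}\in T$ for small $\varepsilon>0$. Hence
\[
\cE(D)\ge\sum_{j\in D}(\hb_j-t)\ge\sum_{j\in\hat D}(\hb_j-t)=\cE(\hat D).
\]
It remains to check that $D=(\hat D\setminus W)\cup Y$ is a lower set of $\bL$. The set $\hat D\setminus W$ is one. Let $j\in Y$, and let $l\le j$ with $l\notin W$, say $l_1<a_1$. Then $l\le(a_1,j_2)$, and $(a_1,j_2)\in\hat Y$ because $j\in\hat B$. So $l\in\hat D\setminus W$.
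\end{proof}

\subsection{Deleting a strip}

Put $c_0=\nu^6/256$. For every nonempty deterministic $E\subset\bL$,
\begin{equation}\label{eq:anti}
\bP\bigl(\xi(E)>4c_0\sqrt{|E|}\bigr)\ge c_0 .
\end{equation}
Indeed, $X=\xi(E)/\sqrt{|E|}$ is centered, with $\nu^2\le\bE X^2\le1$ and $\bE X^4\le16$. H\"older's inequality gives $\bE X_+=\frac12\bE|X|\ge\nu^3/8$, and the Paley--Zygmund inequality gives \eqref{eq:anti}.

\begin{Proposition}\label{prop:strip}
Under the assumptions of Theorem~\ref{theo:plane}, if $0\le t-\bs_a\le c_0\rho_a/2$, then
\[
\bE\sum_{j\in\hat Y\triangle\Ys}\frac1{|[a,j]|}\gtrsim_\nu L^{-8}.
\]
\end{Proposition}

\begin{proof}
Translate the coordinates so that $a=(1,1)$. Let $[p]\times[q]$ be a rectangle of maximal cardinality $K=pq$ contained in $\Ys$. By \eqref{eq:envelope}, $\rho_a\le t-\bs_a+K^{-1/2}$, so $\rho_a\le2K^{-1/2}$. Therefore
\begin{equation}\label{eq:soft}
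0\le t-\bs_j\le c_0K^{-1/2}\qquad\text{for all }j\in\Ys .
\end{equation}
Let $m=\lceil C_0c_0^{-3}L^4\rceil$, where $C_0\ge3$ is a large absolute constant.

\medskip\noindent\emph{Choice of the strip.} We claim that there are a strip $\Sigma=\{j\in W:x<j_1\le x+w\}$ and a rectangle $P=\{j\in\Sigma:j_2\le q'\}\subset\Ys$ such that, with $\Delta=|\Ys\cap\Sigma|$ and $\alpha=\Delta/m$,
\begin{equation}\label{eq:strip}
K/(4m)\le\Delta\le K\qquad\text{and}\qquad|(\Ys\cap\Sigma)\setminus P|\le\alpha .
\end{equation}
If $p<2m$, take the single column $p$, in which $\Ys$ has height $q$. Otherwise let $w=\lfloor p/(2m)\rfloor\ge p/(4m)$, and split the last $mw$ columns of $[p]$ into $m$ strips of width $w$. By maximality of $K$, the height of $\Ys$ in these columns lies in $[q,2q]$. It is nonincreasing, so it drops by at most $q/m$ across one of the strips. Take this strip, and let $q'$ be the height in its last column. Then $wq\le\Delta\le2wq$ and $|(\Ys\cap\Sigma)\setminus P|\le wq/m$, which proves the claim.

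Let $\tau:W\setminus\Sigma\to W$ fix the sites to the left of $\Sigma$ and move the sites to its right by $-we_1$. This map is injective. For a lower set $Y$ of $W$, write $\tau Y=\tau(Y\setminus\Sigma)$. Since column heights are nonincreasing, $\tau Y$ is again a lower set and $\tau Y\subset Y$. In particular $|\Ys\setminus\tau\Ys|=\Delta$.

\medskip\noindent\emph{Stochastic argument.} Let $\cF$ be the family of lower sets $Y$ of $W$ with $|Y\triangle\Ys|\le\alpha$. Let $V(Y)=\sum_{j\in Y\setminus\Ys}(\bs_j-t)$, which is nondecreasing under inclusion. Define
\[
Z=\min_{Y\in\cF}\bigl\{\xi(Y\setminus\Sigma)-\xi(\Ys\setminus\Sigma)+V(Y)\bigr\},\qquad
Z'=\min_{Y\in\cF}\bigl\{\xi(\tau Y)-\xi(\tau\Ys)+V(Y)\bigr\}.
\]
These are the same function evaluated at $(\xi_j)_{j\in W\setminus\Sigma}$ and at $(\xi_{\tau(j)})_{j\in W\setminus\Sigma}$. Hence $Z$ and $Z'$ have the same law.

Let $Y_1$ attain $Z$. Replacing $\xi_j$ by an independent copy $\xi_j'$ increases $Z$ by at most $|\xi_j-\xi'_j|\one\{j\in Y_1\triangle\Ys\}$. The one-sided form of the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
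\[
\Var(Z)\le\alpha\,\bE\max_j(\xi_j-\xi_j')^2\lesssim\alpha L,\qquad\text{so}\qquad\bE(Z'-Z)^2\le4\Var(Z)\lesssim L\Delta/m .
\]
Let $\Omega$ be the event that
\begin{equation}\label{eq:event}
\xi(\Ys\setminus\tau\Ys)>4c_0\sqrt\Delta,\qquad Z'-Z\le c_0\sqrt\Delta,\qquad6\Lambda\sqrt\alpha\le c_0\sqrt\Delta .
\end{equation}
The first inequality has probability at least $c_0$, by \eqref{eq:anti}. By Markov's inequality, each of the other two fails with probability $\lesssim L^4/(c_0^2m)$. For $C_0$ large enough, $\bP(\Omega)\ge c_0/2$.

\medskip\noindent\emph{Deterministic argument.} We show that $\hat Y\notin\cF$ on $\Omega$. Suppose that $\hat Y\in\cF$; then $\hat Y\ne\emptyset$, since $\alpha<|\Ys|$. For every $Y\subset W$,
\begin{equation}\label{eq:energy}
\cE(Y)-\cE(\Ys)=\xi(Y)-\xi(\Ys)+V(Y)+\sum_{j\in\Ys\setminus Y}(t-\bs_j).
\end{equation}
The sets $(\hat Y\cap\Sigma)\setminus P$, $P\setminus\hat Y$ and $(\Ys\cap\Sigma)\setminus P$ are staircases, with at most $2\alpha$, $\alpha$ and $\alpha$ sites. By Lemma~\ref{lem:stair}, $|\xi(\hat Y\cap\Sigma)-\xi(\Ys\cap\Sigma)|\le4\Lambda\sqrt\alpha$. The last sum in \eqref{eq:energy} is nonnegative, so
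\begin{equation}\label{eq:below}
\cE(\hat Y)-\cE(\Ys)\ge Z-4\Lambda\sqrt\alpha .
\end{equation}

Now let $Y_0$ attain $Z'$, and let $Y=\tau Y_0\cap\hat B$. The set $\tau Y_0\setminus Y$ is contained in $Y_0\setminus\hat Y$, so it has at most $2\alpha$ sites. It is the disjoint union of two staircases, one to the right of $\hat B$ and one directly above it. Hence $\xi(Y)\le\xi(\tau Y_0)+2\Lambda\sqrt\alpha$. Moreover $V(Y)\le V(Y_0)$, because $Y\subset Y_0$, and
\[
|\Ys\setminus Y|\le|\Ys\setminus\tau\Ys|+|\tau\Ys\setminus\tau Y_0|+|\tau Y_0\setminus Y|\le\Delta+3\alpha\le2\Delta .
\]
By \eqref{eq:soft} and $\Delta\le K$, the last sum in \eqref{eq:energy} is at most $2c_0\sqrt\Delta$. Therefore
\begin{equation}\label{eq:above}
\cE(Y)-\cE(\Ys)\le Z'-\xi(\Ys\setminus\tau\Ys)+2\Lambda\sqrt\alpha+2c_0\sqrt\Delta .
\end{equation}
Together, \eqref{eq:event}, \eqref{eq:below} and \eqref{eq:above} give $\cE(Y)<\cE(\hat Y)$. This contradicts Lemma~\ref{lem:level}.

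Thus $|\hat Y\triangle\Ys|>\alpha\ge K/(4m^2)$ on $\Omega$. Recall that $|[a,j]|=j_1j_2$, which is at most $K$ on $\Ys$. If $j_1j_2\le4K$ on $\hat Y$, the sum in the proposition is at least $1/(16m^2)$. Otherwise pick $l\in\hat Y$ with $l_1l_2>4K$. The sites $j$ with $l/2\le j\le l$ belong to $\hat Y\setminus\Ys$, and there are at least $l_1l_2/4$ of them, so the sum is at least $1/4$. Its expectation is therefore at least $c_0/(32m^2)$.
\end{proof}

\subsection{End of the proof of the lower side of Theorem~\ref{theo:plane}}

For $j\ge a$, the levels $t$ for which $j\in\hat Y\triangle\Ys$ lie between $\hb_j$ and $\bs_j$. Integrating Proposition~\ref{prop:strip} over $t$ gives
\[
\sum_{j\ge a}\frac{\bE|v_j|}{|[a,j]|}\gtrsim_\nu L^{-8}\rho_a\qquad\text{for every }a\in\bL .
\]
The left side is the convolution of $(\bE|v_j|)_j$ with a kernel of $\ell_1$ norm at most $L^2$. By Young's inequality, its Euclidean norm is at most $L^2\sqrt R$. Hence $R\gtrsim_\nu L^{-20}S$. \qed

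\section{Summary and Outlook}

The sum \eqref{eq:rate} describes isotonic least squares on a grid signal by signal. In the plane it gives the risk, the degrees of freedom, the rectangular oracle and the local minimax risk. In any dimension it gives the risk under the least favourable sub-Gaussian noise.

Two questions remain open. First, our bounds match only up to powers of $L$, which we have not optimized, so they do not recover the constant factors of Theorem~\ref{theo:shang}. Second, we have not determined the white-noise risk at every signal and fixed noise level when $d\ge3$. Proposition~\ref{prop:white} shows that this would need a different formula.

\appendix
\section{Proof of Theorem~\ref{theo:general}}\label{sec:general}

\subsection{Upper side}

We assign to each sheet a \emph{type}. It consists of two axes along which the sheet lies, together with the powers of two $p,q$ such that its side lengths belong to $[2p-1,4p-2]$ and $[2q-1,4q-2]$. The number of types is $n_0\lesssim d^2L^2$. The \emph{cells} of a type are the $p\times q$ rectangles along these axes in the regular tiling of $\{1,2,\dots\}^d$. Cells of different types are regarded as distinct.

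For each $i$, fix a sheet $Q_i=[i,j(i)]$ attaining $\ob_i$. Let $C_i$ be the cell of the type of $Q_i$ that contains $i$, and let $c_i$ be its greatest element. Put $\cC=\{C_i:i\in\bL\}$.

\begin{Lemma}\label{lem:cells}
We have $i\le c_i\le j(i)$ and $\ob_{c_i}\le\ob_i+|C_i|^{-1/2}$. Moreover $|\cC|\le16n_0S$.
\end{Lemma}
\begin{proof}
By the choice of $p$ and $q$, the sheet $Q_i$ contains the translate $C_i'$ of $C_i$ with least element $c_i$. This gives the first claim, and also
$\ob_{c_i}\le\bs_{j(i)}+|C_i|^{-1/2}\le\ob_i+|C_i|^{-1/2}$.
For $l\in Q_i$, monotonicity of $\ob$ gives
\[
\rho_l\ge\ob_i-\bs_{j(i)}=|Q_i|^{-1/2}\ge(16|C_i|)^{-1/2}.
\]
So $\|\rho\|_{C_i'}^2\ge1/16$. Distinct cells of one type have disjoint translates, so each type contributes at most $16S$ cells.
\end{proof}

Let $z=(\hb-\ob)_+$. Since $\hb-z=\min(\hb,\ob)\in T$, \eqref{eq:proj} gives $\langle y-\hb,z\rangle\ge0$. Hence
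\[
\|z\|_2^2\le\langle v,z\rangle\le\langle\xi,z\rangle .
\]
For $C\in\cC$ with greatest element $c$, let $I_C=\{i:C_i=C\}$ and $U_C=\bigcup_{i\in I_C}[i,c]$. The sets $I_C$ partition $\bL$, and $U_C$ is an upper set of $C$. By Lemma~\ref{lem:cells}, the deterministic vector $f_C=(\ob-\ob_c+|C|^{-1/2})\one_{U_C}$ takes values in $[0,|C|^{-1/2}]$. Consequently
\[
u_C=z\one_{U_C}+f_C=\bigl(\max(\hb,\ob)-\ob_c+|C|^{-1/2}\bigr)\one_{U_C}
\]
is nondecreasing on $C$, and $\|u_C\|_C\le1+\|z\|_C$. Apply Lemma~\ref{lem:stair} to the centered $1$-sub-Gaussian vectors $\xi\one_{I_C}$. As each site lies in at most $n_0$ cells, the Cauchy--Schwarz inequality gives
\[
\bE\|z\|_2^2\le\sum_{C\in\cC}\bE\langle\xi\one_{I_C},u_C\rangle
\lesssim L^{5/2}\sum_{C\in\cC}\Bigl(1+\sqrt{\bE\|z\|_C^2}\Bigr)
\le L^{5/2}\Bigl(|\cC|+\sqrt{n_0|\cC|\,\bE\|z\|_2^2}\Bigr).
\]
Thus $\bE\|z\|_2^2\lesssim L^5n_0^2S\lesssim_dL^9S$. Since $v_+\le\rho+z$, we obtain $\bE\|v_+\|_2^2\lesssim_dL^9r_\star^2$. Reflection gives the same bound for $v_-$. \qed

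\subsection{Lower side}\label{sec:lower}

\subsubsection{Bands and perturbations}

Since $N^{-1/2}\le\rho_i\le1$, there is $h>0$ such that $I=\{i:2h\le\rho_i<4h\}$ satisfies $h^2|I|\gtrsim S/L$. For $t\in h\mathbb Z$, define the \emph{band}
\[
A_t=\{i\in\bL:\ t-h<\bs_i\le t,\ \ob_i\ge t+h\}.
\]
The bands are disjoint and cover $I$. Let $\cH$ consist of the even or of the odd multiples of $h$, chosen so that $A=\bigcup_{t\in\cH}A_t$ satisfies
\begin{equation}\label{eq:mass}
h^2|A|\gtrsim S/L .
\end{equation}
Bands have two properties. First, if $i\le j$ both lie in $A_t$, then $[i,j]\subset A_t$, because $\bs$ and $\ob$ are monotone. Second, a sheet $[i,j]\subset A_t$ has at most $h^{-2}$ sites, because $t+h\le\ob_i\le t+|[i,j]|^{-1/2}$.

Call a family $\cB$ of boxes \emph{separated} if each $B\in\cB$ lies in a band $A_{t(B)}$ with $t(B)\in\cH$, and if sites of different boxes in the same band are never comparable.

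\begin{Lemma}\label{lem:perturb}
Let $\cB$ be separated. There are signals $\beta^\omega\in T$, $\omega\in\{0,1\}^\cB$, that coincide outside the boxes and satisfy $\|\beta^\omega-\bs\|_2^2\le S$. On each $B\in\cB$, $\beta^\omega=\bs$ if $\omega_B=0$, and $\beta^\omega=t(B)+h$ if $\omega_B=1$. In the second case $h\le\beta^\omega-\bs\le2h$ on $B$.
\end{Lemma}
\begin{proof}
Let $B^\uparrow$ be the upper set generated by $B$. Put $U_B=B^\uparrow$ if $\omega_B=1$, and $U_B=B^\uparrow\setminus B$ otherwise; both are upper sets. Let $\beta_j^\omega$ be the maximum of $\bs_j$ and of the numbers $t(B)+h$ with $j\in U_B$. Then $\beta^\omega\in T$, and $\bs\le\beta^\omega\le\ob$ because $\ob$ is monotone. If $j\in B\cap U_{B'}$ with $B'\ne B$, then separation forces $t(B')\le t(B)-2h$. So $t(B')+h<\bs_j$, and $B'$ has no effect on $B$.
\end{proof}

We will obtain separated families from Mirsky's theorem \cite{Mirsky}: a finite ordered set whose chains have at most $r$ elements is a union of at most $r$ antichains. We apply it to the cells of a regular tiling, ordered by their least elements. Two such cells contain comparable sites only if they are themselves comparable.

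\subsubsection{Deterministic argument}

For $i\in A_t$, let $\lambda_s(i)$ be the number of integers $x\ge0$ with $i+xe_s\in A_t$, and let $\lambda(i)=\max_s\lambda_s(i)$. By the first property of bands,
\begin{equation}\label{eq:runs}
\lambda_s(i)\ge j_s-i_s+\lambda_s(j)\qquad\text{for }i\le j\text{ in }A_t .
\end{equation}
By pigeonholing, there are an axis, say the first, and a power of two $\ell$ such that
$G=\{i\in A:\ell\le\lambda_1(i)=\lambda(i)<2\ell\}$ has $\gtrsim_d|A|/L$ sites. The second property of bands gives $\ell\le h^{-2}$.

A line parallel to $e_1$ meets $G\cap A_t$ in at most $\ell$ sites. In each nonempty such intersection choose one site $i$, and call $\{i+xe_1:0\le x<\ell/2\}\subset A_t$ a \emph{rod}. The rods are disjoint, and there are at least $|G|/\ell$ of them. Every site $j$ of a rod has $\lambda_1(j)>\ell/2$ and $\lambda(j)<2\ell$.

Let $0<\varepsilon\le1/32$, to be chosen later, and put
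\[
w=\lceil\varepsilon\ell\rceil,\qquad b=\lceil\varepsilon h^2\ell^2\rceil,\qquad\text{so that}\qquad b\le w\le\ell,\quad b\le\max\{1,h^2\ell^2\}.
\]
Tile the grid regularly by segments of $b$ sites parallel to $e_1$, called \emph{blocks}. For a block $B$, let $\tilde B$ be $B$ extended by $w-1$ sites at each end. Call $B$ \emph{good} if $\tilde B$ lies in a rod and $\bs$ varies by at most $64\varepsilon h$ on $\tilde B$.

\emph{Each rod contains at least $\ell/(8b)$ good blocks.} If $w=1$, every site of the rod is a good block. If $w\ge2$, then $w\le2\varepsilon\ell$, and at least $(\ell/2-4w)/b\ge\ell/(4b)$ blocks have $\tilde B$ inside the rod. Each pair of adjacent sites lies in at most $4w/b$ of the sets $\tilde B$, and $\bs$ varies by at most $h$ on the rod. So the average variation on these sets is at most $16wh/\ell\le32\varepsilon h$, and at least half of the blocks are good.

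\emph{A chain of good blocks in one band has at most $3d\ell/b$ elements.} Let $j\le j'$ be sites of rods in $A_t$. By \eqref{eq:runs}, $j_s'-j_s<2\ell$ for all $s$. For $s\ne1$, the sheet
\[
[\,j,\ j+(\lambda_1(j')-1)e_1+(j'_s-j_s)e_s\,]
\]
lies between $j$ and $j'+(\lambda_1(j')-1)e_1$, hence in $A_t$. So $(j_s'-j_s+1)\ell/2\le h^{-2}$, and
\[
j'_s-j_s<2\min\{\ell,1/(h^2\ell)\}\le2\ell/b\qquad(s\ne1).
\]
Thus each of the $d$ indices of a block in the tiling increases by less than $2\ell/b$ along the chain, which proves the claim.

Apply Mirsky's theorem in each band. We get a separated family $\cB$ of good blocks, with at least $|G|/(24d\ell)$ elements. By \eqref{eq:mass},
\begin{equation}\label{eq:count}
h^2\ell\,|\cB|\ge c_1S/L^2,
\end{equation}
where $c_1=c_1(d)\in(0,1]$ does not depend on $\varepsilon$. A rod contains at most one block of $\cB$, so the sets $\tilde B$, $B\in\cB$, are disjoint.

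\subsubsection{Stochastic argument}

Let $\xi$ have independent standard Gaussian coordinates on $\bigcup_{B\in\cB}B$, and let it vanish elsewhere. We bound $\bE\langle\xi,v\rangle$ from both sides.

Put $\Gamma=h\sqrt b\,|\cB|$ and $\eta=c_1\sqrt\varepsilon/(3L^2)$. Since $\sqrt b\ge\sqrt\varepsilon h\ell$, \eqref{eq:count} gives $\eta S\le\Gamma/3$. Let $\omega_B=\one\{\xi(B)>0\}$. For $j\in B$ we have $\bE[\xi_j\omega_B]=(2\pi b)^{-1/2}$, so $\bE\langle\xi,\beta^\omega-\bs\rangle\ge\Gamma/3$. The vector $v$ maximizes $\langle\xi,u\rangle-\frac12\|u\|_2^2$ over $u\in T-\bs$. Comparing it with $u=\eta(\beta^\omega-\bs)$ gives
\begin{equation}\label{eq:gain}
\bE\langle\xi,v\rangle\ge\eta\Gamma/3-\eta^2S/2\ge\eta\Gamma/6 .
\end{equation}

For the other side, let $\mu_B$ be a value of $\bs$ on $B$. On $B$, the monotone vector $\hb$ lies between its averages over the first $w$ and the last $w$ sites of $\tilde B$. Hence
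\[
\max_{j\in B}|\hb_j-\mu_B|\le64\varepsilon h+\|v\|_{\tilde B}/\sqrt w .
\]
Let $M_B$ be the largest absolute partial sum of $\xi$ along $B$. Doob's inequality gives $\bE M_B^2\le4b$. Summation by parts and monotonicity of $\hb$ give $\sum_{j\in B}\xi_j(\hb_j-\mu_B)\le3M_B\max_{j\in B}|\hb_j-\mu_B|$. Summing over $B$, and using $\bE\xi=0$ and the disjointness of the sets $\tilde B$, we obtain
\[
\bE\langle\xi,v\rangle\le6\sqrt b\,|\cB|\Bigl(64\varepsilon h+\sqrt{R/(w|\cB|)}\Bigr).
\]
With \eqref{eq:gain}, this yields $\eta h/36\le64\varepsilon h+\sqrt{R/(w|\cB|)}$. Choose $\sqrt\varepsilon=c_1/(14000L^2)$, so that $64\varepsilon\le\eta/72$. Then
\[
R\ge(\eta/72)^2h^2w|\cB|\ge(\eta/72)^2\varepsilon c_1S/L^2\gtrsim_dL^{-14}S .
\]
This completes the proof of Theorem~\ref{theo:general}. \qed

\section{Proofs of the remaining results}\label{sec:remaining}

\subsection{Proof of Corollary~\ref{cor:oracle}}

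The last two inequalities follow from Lemma~\ref{lem:partition}. For the first, it suffices by Theorem~\ref{theo:plane} to show that $\cO(\bs)\lesssim L^2S$. Let $J=\{c_i:i\in\bL\}$, so that $|J|\lesssim L^2S$ by Lemma~\ref{lem:cells}. Put $\gamma_i=\min\{\bs_c:c\in J,\ c\ge i\}$. Then $\gamma\in T$ and $\bs_i\le\gamma_i\le\bs_{j(i)}\le\ob_i$, so $\|\gamma-\bs\|_2^2\le S$.

To bound $k(\gamma)$, add the quadrants $\{i:i\le c\}$, $c\in J$, one at a time in increasing order of $\bs_c$. The vector $\gamma$ is constant on each newly covered region. This region splits into at most $1+e$ rectangles, where $e$ is the number of maximal elements of the previous union that cease to be maximal. Each element of $J$ ceases to be maximal at most once. Hence $k(\gamma)\le2|J|$. \qed

\subsection{Proof of Theorem~\ref{theo:minimax}}

Since $\Proj_T$ is $1$-Lipschitz, $\|\Proj_T[\beta+\xi]-\beta\|_2\le\|v\|_2+2\|\beta-\bs\|_2$. The upper bound thus follows from Theorem~\ref{theo:plane}.

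For the lower bound, use the bands of Section~\ref{sec:lower}. For $i\in A_t$ with $t\in\cH$, choose a rectangle of maximal cardinality in $A_t$ with least element $i$. These rectangles have a common type $(p,q)$ for all $i$ in a set $G'\subset A$ with $|G'|\gtrsim|A|/L^2$. For $i\in G'$, the rectangle has at most $16pq$ sites and contains a $p\times q$ cell $B_i$. A given cell arises from at most $16pq$ sites $i$.

Consider a chain of these cells in one band, starting with $B_i$. It is contained in a rectangle of $A_t$ with least element $i$, so it has at most $16$ cells. Mirsky's theorem and \eqref{eq:mass} give a separated family $\cB$ with
\[
h^2pq\,|\cB|\ge h^2|G'|/256\gtrsim S/L^3 .
\]
The signals $\beta^\omega$ of Lemma~\ref{lem:perturb} belong to $T_\star$, since $S\le4r_\star^2$. As in Assouad's method, put the uniform prior on $\omega$. The problem splits into independent problems on the cells. On each cell, the two possible means are at distance between $h\sqrt{pq}$ and $2h\sqrt{pq}\le2$, so the Bayes risk on that cell is $\gtrsim h^2pq$. Summing over $\cB$ finishes the proof. \qed

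\subsection{Proof of Corollary~\ref{cor:cone}}

For small $\sigma$ we have $k_i^\pm=\kappa_i^\pm$. Since $T$ is polyhedral, $\sigma^{-1}(\Proj_T[\bs+\sigma z]-\bs)\to\Proj_\cT[z]$ as $\sigma\to0$, and its norm is at most $\|z\|_2$. Theorem~\ref{theo:general} and dominated convergence give
\[
\max_{E\subset\bL}\bE\|\Proj_\cT[g\one_E]\|_2^2\approx\sum_i(1/\kappa_i^++1/\kappa_i^-).
\]
The function $z\mapsto\|\Proj_\cT[z]\|_2^2$ is the squared distance to the polar cone, so it is convex. By Jensen's inequality, the maximum is attained at $E=\bL$. \qed

\subsection{Proof of Proposition~\ref{prop:white}}

The bound on $r_\star^2$ is in Example~\ref{ex:linear}. Constants below depend on $d$. Put $\mu=\bE v$ and $\lambda=dn^{-1/3}$.

\medskip\noindent\emph{Large errors.} Tile $\bL$ by cubes of side $n^{2/3}$, and let $\gamma$ equal the maximum of $\bs$ on each cube. Then $\gamma\in T$, $\bs\le\gamma\le\bs+\lambda$, and $\gamma$ is constant on each part of a partition into $Nn^{-4/3}$ sheets. By \eqref{eq:minmax}, $\hb\le\Proj_T[\gamma+\xi]$. Apply Lemma~\ref{lem:partition} with signal $\gamma$, and argue symmetrically from below. This gives
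\begin{equation}\label{eq:tail}
\bE\|(|v|-\lambda)_+\|_2^2\lesssim L^5Nn^{-4/3}.
\end{equation}

\noindent\emph{Bias.} By \eqref{eq:minmax}, restricting the problem to a lower set increases the fitted values, and restricting it to an upper set decreases them. The problem restricted to $\{j:j_s>1\}$ is, in law, the problem restricted to $\{j:j_s<n\}$, translated by $e_s$ and raised by $1/n$. Hence $\bE\hb_{i+e_s}\ge\bE\hb_i+1/n$, that is, $\mu\in T$.

By \eqref{eq:proj}, $\mu(\bL)=0$ and $\langle\mu,\bs\rangle=\bE\langle\xi,\hb\rangle-R$. Lemma~\ref{lem:partition}, applied with $\sqrt n\times\sqrt n$ sheets, therefore gives $\langle\mu,\bs\rangle\lesssim L^5N/n$.

If $f$ is nondecreasing and $X,X'$ are independent and uniform on $[n]$, then $\bE|f(X)-f(X')|=4\Cov(f(X),X/n)$; it is enough to check this for indicators of half-lines. Let $I,I'$ be independent uniform sites. Passing from $I$ to $I'$ one coordinate at a time,
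\[
\|\mu\|_1\le N\,\bE|\mu_I-\mu_{I'}|\le4\langle\mu,\bs\rangle\lesssim L^5N/n .
\]
Since $x^2\le2\lambda|x|+4(|x|-\lambda)_+^2$, Jensen's inequality and \eqref{eq:tail} give $\|\mu\|_2^2\lesssim L^5Nn^{-4/3}$.

\medskip\noindent\emph{Fluctuations.} Tile $\bL$ by cubes of side $m=n^{2/5}$, and let $\Pi$ average over these cubes. Each coordinate of $\Pi v$ in an orthonormal basis of the range of $\Pi$ is $1$-Lipschitz in $\xi$. The Gaussian Poincar\'e inequality (compare \cite{KPR}) gives
\[
\bE\|\Pi v\|_2^2\le\|\mu\|_2^2+N/m^d\lesssim Nn^{-6/5}.
\]
If $i'=i+(m,\dots,m)\in\bL$, monotonicity of $\hb$ gives $v_i\le(\Pi v)_{i'}+2dm/n$. There are at most $dNm/n$ other sites, and for them we use $v_i\le\lambda+(|v_i|-\lambda)_+$. Therefore
\[
\bE\|v_+\|_2^2\lesssim Nn^{-6/5}+Nm^2/n^2+\lambda^2Nm/n+L^5Nn^{-4/3}\lesssim Nn^{-6/5}.
\]
The negative part is treated in the same way. \qed

\section{Auxiliary lemmas}\label{sec:aux}

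\begin{proof}[Proof of Lemma~\ref{lem:stair}]
By symmetry, let $Y$ be a lower set of $[p]\times[q]$, with row lengths $a_1\ge\dots\ge a_q$. Writing each length in binary partitions $Y$ into the rectangles
\[
Q_{r,m}=\bigl((m-1)2^r,m2^r\bigr]\times\{x:\lfloor a_x/2^r\rfloor=m\},\qquad m\text{ odd},\quad0\le r\le\log_2N .
\]
For each $r$ we have $\sum_mm|Q_{r,m}|\le|Y|$, so $\sum_m\sqrt{|Q_{r,m}|}\le\sqrt{L|Y|}$ by the Cauchy--Schwarz inequality. There are at most $2L$ values of $r$, which gives the first bound.

For the second, the sets $\{u>t\}$ and $\{u<-t\}$ are staircases, and
\[
\sum_{j\in Q}z_ju_j=\int_0^\infty\bigl(z(\{u>t\})-z(\{u<-t\})\bigr)\,\mathrm dt .
\]
If $u_{(1)}\ge u_{(2)}\ge\cdots$ are the positive entries of $u$, then
\[
\int_0^\infty\sqrt{|\{u>t\}|}\,\mathrm dt=\sum_mu_{(m)}(\sqrt m-\sqrt{m-1})\le\sqrt L\,\|u_+\|_Q .
\]
The same holds for $u_-$, and $\|u_+\|_Q+\|u_-\|_Q\le\sqrt2\|u\|_Q$. Finally, $M(\xi)$ is the maximum of the absolute values of at most $N^2$ variables that are $1$-sub-Gaussian, so $\bE M(\xi)^2\lesssim L$.
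\end{proof}

The last lemma is a sub-Gaussian version of the oracle inequalities of \cite{CGS,HWCS}.

\begin{Lemma}\label{lem:partition}
Let $\xi$ be $1$-sub-Gaussian, and let $\gamma\in\bR^\bL$ be constant on each part of a partition of $\bL$ into $K$ sheets. Then $R\le\bE\langle\xi,\hb\rangle\le\|\gamma-\bs\|_2^2+CL^5K$ for an absolute constant $C$.
\end{Lemma}
\begin{proof}
Let $F=\bE\langle\xi,\hb\rangle$. By \eqref{eq:proj}, $\|v\|_2^2\le\langle\xi,v\rangle$, so $R\le F$. The vector $\hb-\gamma$ is nondecreasing on each of the $K$ sheets. Lemma~\ref{lem:stair} and the Cauchy--Schwarz inequality give
\[
F=\bE\langle\xi,\hb-\gamma\rangle\le H\bigl(\sqrt R+\|\gamma-\bs\|_2\bigr)\le H^2+\tfrac12F+\tfrac12\|\gamma-\bs\|_2^2,
\]
where $H\lesssim L^{5/2}\sqrt K$. Rearranging proves the claim.
\end{proof}

\end{document}
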